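\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCI}{\hat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\Gamma}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mc}{\mathfrak{M}_{1,c}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the density of mean stable systems\\ in random complex dynamics\footnote{2020 Mathematics Subject Classification: 37F10, 37H10. Keywords: Random complex dynamics; Rational semigroups; Mean stability; Cooperation principle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
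\maketitle

\begin{abstract}
We give a short proof of Sumi's theorem that mean stability is an open and dense property of i.i.d.\ random dynamical systems of complex polynomials, and that the finitely supported mean stable systems are already dense. We study the semigroup generated by an open set of maps. By Hurwitz's theorem, each generator sends the closure of the Fatou set into the Fatou set. By Montel's theorem and the compactness of the sphere, finitely many generators suffice to bring every point into that set. Density follows directly, with no analysis of minimal sets and no hyperbolic geometry. The same argument gives Sumi's dichotomy for rational maps.
\end{abstract}

\section{Introduction}
\label{Intro}
This paper concerns the dynamics on the Riemann sphere $\CCI$ obtained by composing independent random polynomials with a common distribution. For a single polynomial, the density of hyperbolicity is a long-standing problem. Its counterpart for random polynomials was settled by H.~Sumi \cite{S13}, and our purpose is to give an elementary proof of his theorem.

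Random iteration of rational maps goes back to J.~E.~Forn\ae ss and N.~Sibony \cite{FS}, who treated small perturbations of one map. Semigroups of rational maps were studied by A.~Hinkkanen and G.~J.~Martin \cite{HM} and by Z.~Gong and F.~Ren \cite{GR}. Sumi used such semigroups to analyze general random systems, and introduced mean stability, in \cite{S11}. For later developments see \cite{S21,S24,SW,W}.

Let $\Rat$ be the space of non-constant rational maps with the topology of uniform convergence on $\CCI$, and let $\PP\subset\Rat$ consist of the polynomials of degree at least two. For $\G\subset\Rat$, we write $\gen{\G}$ for the semigroup generated by $\G$ under composition. The Fatou set $F(G)$ of a semigroup $G\subset\Rat$ is the largest open set on which $G$ is equicontinuous. Its complement is the Julia set $J(G)$, and the kernel Julia set is $J_{\ker}(G)=\bigcap_{g\in G}g^{-1}(J(G))$.

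A non-empty compact set $\G\subset\Rat$ is called {\bf mean stable} if, for some non-empty open sets $U,V\subset\CCI$ and some $n\geq1$,
\begin{itemize}
\item[(I)] $\overline{V}\subset U$ and $\overline{U}\subset F(\gen{\G})$;
\item[(II)] every composition of $n$ elements of $\G$ maps $\overline{U}$ into $V$;
\item[(III)] every point of $\CCI$ is mapped into $U$ by some element of $\gen{\G}$.
\end{itemize}
For $\Y\subset\Rat$, let $\Mc(\Y)$ be the set of compactly supported Borel probability measures on $\Y$. Given $\tau\in\Mc(\Y)$, we put $\G_\tau=\operatorname{supp}\tau$ and $G_\tau=\gen{\G_\tau}$, and we call $\tau$ mean stable if $\G_\tau$ is. The set $\Mc(\Y)$ carries the topology $\OO$ of weak convergence together with Hausdorff convergence of the supports. We work with sets $\Y$ satisfying Sumi's condition $(\ast)$. Roughly, this asks that the value of a map at a given point can be moved by a holomorphic perturbation within $\Y$ (see Definition~\ref{d:star}). Examples are $\PP$, $\Rat$ and $\{z^d+c\mid c\in\CC\}$ with $d\geq2$.

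We prove the main theorem of \cite{S13} under its original hypotheses.

\begin{thm}[Cooperation Principle IV, {\cite[Theorems 1.5 and 3.20]{S13}}]
\label{t:main}
Suppose that $\Y\subset\PP$ satisfies $(\ast)$.
\begin{itemize}
\item[{\rm(1)}] The mean stable measures form an open and dense subset of $(\Mc(\Y),\OO)$. Every such measure $\tau$ has $J_{\ker}(G_\tau)=\emptyset$ and $J(G_\tau)\neq\emptyset$.
\item[{\rm(2)}] The mean stable measures with finite support are dense in $(\Mc(\Y),\OO)$.
\end{itemize}
\end{thm}

The two properties of $G_\tau$ in (1) are the hypotheses under which \cite[Theorems 3.14 and 3.15]{S11} show that the averaged system has no chaos. Our argument also gives the companion result for rational maps, and here maps of degree one may be allowed.

\begin{thm}[{cf.\ \cite[Theorem 1.6]{S13}}]
\label{t:rat}
Suppose that $\Y\subset\Rat$ satisfies $(\ast)$. Then every non-empty open subset of $(\Mc(\Y),\OO)$ contains a measure $\rho$ which either is mean stable, or satisfies $J(G_\rho)=\CCI$ and has $\CCI$ as its only minimal set.
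\end{thm}

The earlier proofs proceed through the minimal sets of compactly generated semigroups. In \cite{S13}, each minimal set is shown to be attracting, to meet the Julia set, or to meet a Siegel disk or a Herman ring. The attracting ones persist under perturbation, by contraction of the hyperbolic metric, and the others are removed by enlarging the support. Mean stability is then deduced from the structure theory of \cite{S11}. Sumi and T.~Watanabe \cite{SW} extend this classification to Markov systems. For polynomial automorphisms of $\CC^2$, Sumi \cite{S24} found a second method, which is not tied to the dimension. He shows that along an increasing one-parameter family of supports the number of minimal sets is finite and monotone. He then uses the Carath\'eodory distance to show that they are attracting wherever this number is locally constant.

Our idea is to start from an \emph{open} set $N$ of generators, namely a small neighborhood of $\G_\tau$ in $\Y$, and to consider $F=F(\gen{N})$. A Fatou set is always forward invariant. Since $N$ is open, more is true:
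\[
h(\overline{F})\subset F\qquad\text{for every }h\in N.
\]
This gives (I) and (II), with $n=1$, for all compact subsets of $N$ at once. Condition (III) comes from a finite open cover of $\CCI$. We therefore do not have to construct, count or classify minimal sets, and we need neither an invariant metric nor a one-parameter family of supports.

\begin{rem}
Enlarging the support is also the first step in \cite{S13}, and the argument principle is applied in the parameter in \cite[Lemma 5.6]{S13}. Our use of Montel's theorem in Lemma~\ref{l:key}(2) follows Sumi's criterion for an empty kernel Julia set \cite[Lemma 5.34]{S11}. The openness of mean stability is known (\cite[Lemma 3.62]{S11}, \cite[Lemma 5.7]{S13}), and we include its proof. Comparing invariant sets for nested ranges of perturbations is a familiar device in control theory \cite{CK}. To our knowledge, the new point is that $F(\gen{N})$ itself supplies the sets $U$ and $V$. The longer arguments of \cite{S13,S24} also count bifurcations, which we do not attempt here.
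\end{rem}

Section~\ref{Pre} completes the definitions. Section~\ref{Results} states the results on semigroups from which the two theorems follow, and Section~\ref{Tools} lists the classical facts that we use. The proofs are in Section~\ref{Proofs}, and Section~\ref{Examples} contains two examples.

\section{Preliminaries}
\label{Pre}
\noindent{\bf Notation:} We write $\DD$ for the unit disk, $d$ for the spherical distance, and $\kappa(f,g)=\sup_{z\in\CCI}d(f(z),g(z))$ for the distance on $\Rat$. For $\G\subset\Rat$, the set of compositions of $n$ elements of $\G$ is $\G^n$, with $\G^0=\{\mathrm{id}\}$. For $A\subset\CCI$ and $z\in\CCI$, we put $\G(A)=\bigcup_{g\in\G}g(A)$ and $\G(z)=\G(\{z\})$.

\begin{df}
The topology $\OO$ on $\Mc(\Y)$ is the metrizable topology in which $\tau_k\to\tau$ means that $\int\varphi\,d\tau_k\to\int\varphi\,d\tau$ for all bounded continuous functions $\varphi$ on $\Y$ and that $\G_{\tau_k}\to\G_\tau$ in the Hausdorff distance associated with $\kappa$.
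\end{df}

\begin{df}
\label{d:star}
A {\bf holomorphic family} is a family $\{g_\lambda\}_{\lambda\in\Lambda}$ of rational maps, indexed by a finite-dimensional complex manifold, for which $(\lambda,z)\mapsto g_\lambda(z)$ is holomorphic on $\Lambda\times\CCI$. We say that $\Y\subset\Rat$ {\bf moves} a point $z\in\CCI$ if every $h\in\Y$ is a member $g_{\lambda_0}$ of a holomorphic family contained in $\Y$ such that $\lambda\mapsto g_\lambda(z)$ is constant on no neighborhood of $\lambda_0$. The set $\Y$ satisfies {\bf condition $(\ast)$} if it is closed in $\Rat$ and either $\Y$ moves every point of $\CCI$, or $\Y\subset\PP$ and $\Y$ moves every point of $\CC$.
\end{df}

\begin{df}
A {\bf minimal set} of a semigroup $G\subset\Rat$ is a non-empty compact set $L\subset\CCI$ with $G(L)\subset L$ which contains no smaller set of this kind. The minimal sets of a measure $\tau$ are those of $G_\tau$.
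\end{df}

\section{Results}
\label{Results}
In the first two statements, $\Y\subset\Rat$ satisfies $(\ast)$ and $N$ is a non-empty open subset of $\Y$ with compact closure. We put
\[
H=\gen{N},\qquad F=F(H).
\]

\begin{lem}
\label{l:key}
\leavevmode
\begin{itemize}
\item[{\rm(1)}] $N(\overline{F})\subset F$.
\item[{\rm(2)}] For each $z\in\CCI$, the orbit $H(z)$ is contained in $F$ or is dense in $\CCI$.
\end{itemize}
\end{lem}

The lemma shows that finitely many maps force mean stability, whichever other maps of $N$ are present. Note that $N$ is not required to be small.

\begin{thm}
\label{t:finite}
If $F\neq\emptyset$, then there is a non-empty finite set $E\subset N$ such that every compact set $\G$ with $E\subset\G\subset N$ is mean stable.
\end{thm}

The remaining ingredient is openness, which does not involve $(\ast)$.

\begin{lem}
\label{l:open}
Let $\G\subset\Rat$ be mean stable, with $J(\gen{\G})\neq\emptyset$. Then every non-empty compact set $\G'\subset\Rat$ sufficiently close to $\G$ in the Hausdorff distance is mean stable.
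\end{lem}

\section{Tools}
\label{Tools}
We use only the following classical facts; see \cite{Be,HM,Mi}.
\begin{itemize}
\item[(T1)] (Montel.) A family of holomorphic maps from an open set $W\subset\CCI$ into a fixed non-dense subset of $\CCI$ is equicontinuous at every point of $W$.

\item[(T2)] (Open mapping and Hurwitz.) Let $f:\DD\to\CCI$ be holomorphic and non-constant. Then $f$ is an open map. If holomorphic maps $f_k:\DD\to\CCI$ converge locally uniformly to $f$, then $f(0)\in f_k(\DD)$ for all large $k$.

\item[(T3)] The space $\Rat$ is locally compact, and evaluation and composition are continuous. Its compact subsets are uniformly equicontinuous on $\CCI$.

\item[(T4)] Every semigroup $G\subset\Rat$ satisfies $G(F(G))\subset F(G)$, because its elements are open maps. If $G$ contains a map of degree at least two, then $J(G)\neq\emptyset$.

\item[(T5)] If $\G$ lies in a compact subset of $\PP$, then $\infty\in F(\gen{\G})$. Indeed, the degrees and coefficients are bounded and the leading coefficients are bounded away from zero. So for large $R$ every element of $\G$ maps $\{|z|>R\}\cup\{\infty\}$ into itself, and (T1) applies.
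\end{itemize}

\section{Proofs}
\label{Proofs}
\subsection{Proofs of results in Section~\ref{Results}}

\begin{proof}[{\bf Proof of Lemma~\ref{l:key}}]
Since $H(F)\subset F$, in both parts we need only consider a point $z\notin F$. By $(\ast)$ and (T5), $\Y$ moves $z$. Let $h\in N$, and take a family through $h=g_{\lambda_0}$ as in Definition~\ref{d:star}. As $N$ is open in $\Y$, we have $g_\lambda\in N$ throughout a small coordinate ball centered at $\lambda_0$. Restrict the family to a complex line through $\lambda_0$ and a point of this ball at which $g_\lambda(z)\neq h(z)$. We obtain a holomorphic family $\{g_t\}_{t\in\DD}\subset N$ such that $g_0=h$ and
\[
f(t):=g_t(z)\quad\text{is non-constant on }\DD.
\]

(1) Suppose that $z=\lim z_k$ with $z_k\in F$. The maps $f_k(t):=g_t(z_k)$ take their values in $F$ by (T4), and they converge locally uniformly to $f$. By (T2), $h(z)=f(0)\in f_k(\DD)\subset F$ for large $k$.

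(2) The set $N(z)$ contains the neighborhood $f(\DD)$ of $h(z)$. As $h\in N$ was arbitrary, $N(z)$ is open, and hence so is $H(z)=N(z)\cup H(N(z))$. Every element of $H$ maps $H(z)$ into itself. If $H(z)$ is not dense, then (T1) gives $H(z)\subset F$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:finite}}]
By Lemma~\ref{l:key}(2), every orbit $H(z)$ meets the non-empty open set $F$. Since $\CCI$ is compact, there are $g_1,\dots,g_m\in H$ with
\[
\CCI=g_1^{-1}(F)\cup\dots\cup g_m^{-1}(F).
\]
Choose a finite set $E\subset N$ with $g_1,\dots,g_m\in\gen{E}$, and let $\G$ be compact with $E\subset\G\subset N$. The set $\G(\overline{F})$ is compact, and it lies in $F$ by Lemma~\ref{l:key}(1). So there are open sets $U,V$ with
\[
\G(\overline{F})\subset V\subset\overline{V}\subset U\subset\overline{U}\subset F\subset F(\gen{\G}),
\]
the last inclusion holding because $\gen{\G}\subset H$. This gives (I), and (II) with $n=1$. Given $z\in\CCI$, choose $i$ with $g_i(z)\in F$ and any $h\in\G$. Then $h\circ g_i\in\gen{\G}$ maps $z$ into $U$, which is (III).
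\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{l:open}}]
Let $U,V,n$ satisfy (I)--(III) for $\G$. We have $\overline{U}\neq\CCI$, since $J(\gen{\G})\neq\emptyset$. By compactness, there are an open set $W\supset\overline{U}$ with $\G^n(\overline{W})\subset V$, and maps $g_1,\dots,g_m\in\gen{\G}$ with
\[
\min_{z\in\CCI}\ \max_{1\leq i\leq m}d(g_i(z),\CCI\setminus U)>0.
\]
By (T3), as $\G'\to\G$ we have $(\G')^n\to\G^n$, and each $g_i$ is uniformly approximated by elements of $\gen{\G'}$. Thus, for $\G'$ close to $\G$, we have $(\G')^n(\overline{W})\subset V$, and (II) and (III) hold for $\G'$.

It remains to check that $\overline{U}\subset F(\gen{\G'})$. The semigroup $S=\gen{(\G')^n}$ maps $W$ into $V$, so it is equicontinuous on $W$ by (T1). Each element of $\gen{\G'}$ has the form $f\circ g$, with $g\in S\cup\{\mathrm{id}\}$ and with $f$ in the compact set $\bigcup_{j=0}^{n-1}(\G')^j$. By (T3), $\gen{\G'}$ is equicontinuous on $W$.
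\end{proof}

\subsection{Proofs of results in Section~\ref{Intro}}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
If $\tau\in\Mc(\Y)$ is mean stable, then $J_{\ker}(G_\tau)=\emptyset$ by (I) and (III), and $J(G_\tau)\neq\emptyset$ by (T4). Lemma~\ref{l:open} then gives openness. It remains to prove (2), which includes the density in (1).

Let $\tau\in\Mc(\Y)$ be arbitrary, and put
\[
N_k=\{g\in\Y\mid\kappa(g,\G_\tau)<1/k\}.
\]
Being closed in $\Rat$, the space $\Y$ is locally compact, so $\overline{N_k}$ is compact for large $k$. For such $k$ we have $F(\gen{N_k})\neq\emptyset$ by (T5). Take the finite subset of $N_k$ given by Theorem~\ref{t:finite}, and add to it a finite $1/k$-dense subset of $\G_\tau$. The resulting finite set $E_k\subset N_k$ is mean stable, and its Hausdorff distance from $\G_\tau$ is at most $1/k$.

Let $p_k:\G_\tau\to E_k$ be the Borel map sending each element to a nearest point of $E_k$, with ties broken by a fixed ordering. Let $\sigma_k$ be the uniform probability measure on $E_k$, and put
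\[
\rho_k=\Bigl(1-\frac1k\Bigr)(p_k)_*\tau+\frac1k\,\sigma_k .
\]
The support of $\rho_k$ is $E_k$. Since $\kappa(p_k(g),g)\leq1/k$ for all $g\in\G_\tau$, dominated convergence shows that $\rho_k\to\tau$ weakly. Hence $\rho_k\to\tau$ in $\OO$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:rat}}]
Given $\tau\in\Mc(\Y)$ and a large $k$, define $N_k$ as above. If $F(\gen{N_k})\neq\emptyset$, define the mean stable measure $\rho_k$ as above too. Otherwise let $\sigma_k$ be a probability measure on a countable dense subset of $N_k$ which charges each of its points, and put $\rho_k=(1-1/k)\tau+\sigma_k/k$. Then $\G_{\rho_k}=\overline{N_k}$, so $J(G_{\rho_k})=\CCI$. By Lemma~\ref{l:key}(2), every orbit of $G_{\rho_k}$ is dense, so $\CCI$ is the only minimal set. Whichever case occurs for each $k$, we have $\rho_k\to\tau$ in $\OO$.
\end{proof}

\section{Examples}
\label{Examples}
We take $\Y=\{z^2+c\mid c\in\CC\}$ and $N=\{z^2+c\mid |c|<1/4\}$.

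\begin{ex}
The finite set in Theorem~\ref{t:finite} can be written down. The disk $\{|z|<1/2\}$ is invariant under $N$, so $F$ contains this disk, as well as a neighborhood of $\infty$. Fix $a$ with $0<|a|<1/4$, and let $E=\{z^2,\ z^2+a,\ z^2-a\}$. Any point off the unit circle is sent into $F$ by an iterate of $z^2$. If $|z|=1$, then $|z^2+a|^2+|z^2-a|^2>2$, so one of the other two maps takes $z$ off the circle. Thus the sets $g^{-1}(F)$ with $g\in\gen{E}$ cover $\CCI$. By the proof of Theorem~\ref{t:finite}, every compact subset of $N$ containing $E$ is mean stable.
\end{ex}

\begin{ex}
In Theorem~\ref{t:finite}, the hypothesis $\G\subset N$ cannot be weakened to $\G\subset\overline{N}$, because $\G=\overline{N}$ is not mean stable. This is known (see \cite{W}), and it can be checked directly. Suppose that $U,V,n$ satisfy (I)--(III) for $\G$. The closed disk $\{|z|\leq1/2\}$ is invariant under $\G$, so by (III) it contains a point $w\in U$. The map $z^2-w^2\in\G$, followed by $n-1$ copies of $z^2$, sends $w$ to $0$. Hence $0\in U$ by (II). With $p(z)=z^2+1/4$, the iterates $p^{kn}(0)$ then all lie in $U$. They converge to the parabolic fixed point $1/2$ of $p$, which belongs to $J(\gen{\G})$. This contradicts (I).
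\end{ex}

\end{document}
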